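# Cox rings of resolutions of ten threefold quotient singularities, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subseteq \mathrm{GL}(3)$ be a non-abelian group of order at most $12$ without pseudo-reflections. For each of the ten such groups, Donten-Bury and Keicher determined by computer the graded Cox ring of a resolution of $\mathbb C^3/G$. We give an elementary proof of their theorem, with the same relations and degree matrices, that needs no computer. The resolutions are explicit blow-ups. Nine of the rings come from factoring binary forms. The tenth, for $G=A_4$, comes from three identities for the discrete Fourier transform of length three.

## 1. Introduction

Let $G$ be a finite group acting linearly on $\mathbb C^3$ and let $X\to X_0:=\mathbb C^3/G$ be a resolution. The line bundles on $X$ and their sections are collected in the *Cox ring*
$$\mathcal R(X)=\bigoplus_{[D]\in \mathrm{Cl}(X)}\Gamma(X,\mathcal O(D)),$$
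see [1]. The main theorem of Donten-Bury and Keicher [6, Thm. 4.5] presents such a ring for each of ten groups. Their proof computes invariant rings, tropical varieties, toric ambient resolutions and saturations. It then tests primality and smoothness by machine.

Parts of the theorem can be reached in other ways. The nine reducible representations give varieties with a torus action of complexity one. The structure theory of Hausen and Süß [9] and Hausen and Wrobel [10] therefore explains why their relations are trinomials. Donten-Bury and Grab [5] treat crepant resolutions for reducible subgroups of $\mathrm{SL}(3)$ through the McKay correspondence and a valuation lifting criterion. This covers Nos. 2, 3, 6 and 8 below. For $A_4$, crepant resolutions are described in [11, 15] and there are general algorithms for the Cox ring [16, 17], but we know of no earlier derivation of its presentation by hand.

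We construct $X$ first, so that smoothness is visible in charts, and read off the ring from the exceptional valuations. Section 2 contains the two lemmas needed. Section 3 states the theorem and proves all ten cases. The proof uses no Gröbner bases, tropical geometry, McKay correspondence or structure theory of torus actions. About Cox rings it uses only the definition.

Several ingredients are known. Lemma 2.1 is a form of the embedding of Donten-Bury and Wiśniewski [7], see also [2, 17]; we reprove it using monomial valuations as in [12]. Blowing up before taking the quotient is classical for surfaces [3], whose Cox rings are treated in [4]. For $A_4$ it is Ito's construction [11]. Factoring binary semi-invariants along orbits goes back to Klein [13]. The main new step is Lemma 3.3, which yields both the generators and the relations for $A_4$. It replaces the primality tests of Hausen, Keicher and Laface [8] by the coprimality of two short polynomials.

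## 2. Resolution by blowing up

### 2.1. Cox rings and semi-invariants

Let $G\subseteq\mathrm{GL}(3)$ have order $N$ and contain no pseudo-reflections. A *resolution* is a projective birational morphism $X\to X_0$, with $X$ smooth, which is an isomorphism over the smooth locus. Let $E_j$ be its $m$ exceptional prime divisors.

A *semi-invariant* is a non-zero rational function $f$ on $\mathbb C^3$ with $f\circ g=\chi_f(g)f$ for a character $\chi_f$ of $G$. Take one variable $e_j$ for each $E_j$ and set
$$\nu_j(f):=\tfrac1N\operatorname{ord}_{E_j}(f^N),\qquad \hat f:=f\,e^{-\nu(f)}\ \in\ \mathbb C(x,y,z)[e_j^{\pm1/N}].$$
We call $\hat f$ the *lift* of $f$. Lifting is multiplicative. If $f=\sum f_i$ and all these functions are semi-invariants of the same character, then
$$\hat f=\sum_i \hat f_i\,e^{\nu(f_i)-\nu(f)}.\tag{1}$$
The exponents in (1) are integers, because $f_i/f\in\mathbb C(X)$.

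**Lemma 2.1.** *The ring $\mathcal R(X)$ is the $\mathbb C$-algebra generated by the $e_j$ and the lifts of the semi-invariant polynomials. It is graded by the exponent of $e$. This identifies $\mathrm{Cl}(X)$ with a lattice in $\mathbb Q^m$ containing $\mathbb Z^m$ with index $|G/[G,G]|$.*

*Proof.* The map $\mathbb C^3\to X_0$ is unramified in codimension one. So divisors on $X_0$ correspond to $G$-invariant divisors on $\mathbb C^3$, that is, to semi-invariants $f$ up to scalars. Let $D_f$ be the strict transform on $X$ of the divisor corresponding to $f$.

Let $\Lambda$ be the group of all $\hat fe^k$ with $k\in\mathbb Z^m$. The homomorphism
$$D\colon\ \hat fe^k\mapsto D_f+\sum k_jE_j$$
maps $\Lambda$ onto the divisors of $X$, with kernel $\mathbb C^*$. It sends an invariant function $h=\hat he^{\nu(h)}$ to $\operatorname{div}_X(h)$. Hence $\mathrm{Cl}(X)=\Lambda/\mathbb C(X)^*$.

We claim that every $f\in\Lambda$ with $e$-exponent zero is invariant. Diagonalize $g\in G$ with eigenvalues $\exp(2\pi i w_k)$, where $w_k\in\mathbb Q_{\ge0}$, and let $v$ be the monomial valuation with weights $w_k$. Every semi-invariant $f'$ satisfies $\chi_{f'}(g)=\exp(2\pi i\,v(f'))$, so $v$ is integral on $\mathbb C(X)^*$. By properness $v$ has a centre on $X$. By smoothness $D(f)$ has a local equation $h$ there. Then $(f/h)^N$ is a unit at the centre, so $v(f)=v(h)\in\mathbb Z$ and $\chi_f(g)=1$.

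Thus the exponent embeds $\mathrm{Cl}(X)$ in $\frac1N\mathbb Z^m$, and the quotient by $\mathbb Z^m$ is the character group of $G$. Choose a splitting $d\mapsto\gamma_d$ of $\Lambda\to\mathrm{Cl}(X)$. The maps $h\mapsto h\gamma_d$ respect products. They identify the non-zero sections of $\mathcal O(D(\gamma_d))$ with the elements of $\Lambda$ of exponent $d$ whose divisor is effective. Finally, $D(\hat fe^k)$ is effective exactly when $f$ is a polynomial and $k\geq0$. ∎

In particular, $\mathcal R(X)$ is a domain of transcendence degree $3+m$.

**Remark 2.2.** Suppose that lifts $\hat f_i$ and the $e_j$ generate $\mathcal R(X)$, and put $W:=(\nu_j(f_i))_{j,i}$. Their degrees are the columns of $[-W,I_m]$, and these generate $\mathrm{Cl}(X)$. Let $Q=[Q',Q'']$ be an integer matrix with
$$Q'+Q''W=0,\qquad \det Q''=|G/[G,G]|.\tag{2}$$
Then $Q''$ maps $\mathrm{Cl}(X)$ injectively into $\mathbb Z^m$, and comparing indices shows that it is onto. So $Q$ is the degree matrix in a suitable basis of $\mathrm{Cl}(X)$.

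### 2.2. Construction of the resolutions

The symbol $\frac1r(w_1,w_2,w_3)$ denotes the diagonal action of the $r$-th roots of unity with weights $w_k$. It also denotes the monomial valuation with weights $w_k/r$.

**Lemma 2.3.** *For each of the following quotients of $\mathbb C^3$, with $r\ge2$, the blow-up of the reduced singular locus is smooth and has the listed exceptional valuations.*

| type | exceptional valuations |
|---|---|
| $\frac1r(1,1,0)$ | $\frac1r(1,1,0)$ |
| $\frac1r(1,1,1)$ | $\frac1r(1,1,1)$ |
| $\frac1r(1,2,0)$, $r=2k+1$ | $\frac1r(1,2,0)$, $\frac1r(k+1,1,0)$ |
| $\frac1r(1,2,2)$, $r=2k+1$ | $\frac1r(1,2,2)$, $\frac1r(k+1,1,1)$ |

*Proof.* The second quotient is a Veronese cone, and its blow-up is the total space of $\mathcal O_{\mathbb P^2}(-r)$.

For the fourth, the ideal of the singular point is generated by the monomials $x^{r-2j}y^iz^{j-i}$ with $0\le i\le j\le k$ and the monomials $y^iz^{r-i}$. Their exponents lie in the convex hull of those of $x^r,xy^k,y^r,xz^k,z^r$. So these five charts cover the blow-up. Up to exchanging $y$ and $z$, their rings are
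$$\mathbb C\Big[x^r,\frac y{x^2},\frac z{x^2}\Big],\qquad \mathbb C\Big[\frac{x^2}y,\frac{y^{k+1}}x,\frac zy\Big],\qquad \mathbb C\Big[\frac x{y^{k+1}},y^r,\frac zy\Big].$$
The exceptional locus is cut out by $x^r$, by $(x^2/y)(y^{k+1}/x)$ and by $y^r$, respectively. This gives the two valuations.

For the first and third types, omit $z$ from these arguments and multiply by a line. ∎

**Construction 2.4.** Let $Z\subseteq G$ be a normal subgroup and $H:=G/Z$. Let $Y\to\mathbb C^3/Z$ be an $H$-equivariant projective birational morphism with $Y$ smooth, which is an isomorphism over the locus where $G$ acts freely. Assume that each point of $Y$ with stabilizer $H'\neq1$ lies in a chart $U\cong\mathbb C^3$ on which $H'$ acts by a type from Lemma 2.3, up to the order of the coordinates. Define $X$ as the blow-up of $Y/H$ along its reduced singular locus.

The map $U/H'\to Y/H$ is étale at the image of the given point, and blowing up the reduced singular locus commutes with étale maps. Hence $X\to X_0$ is a resolution. Moreover, $Y\to Y/H$ is unramified in codimension one. So the $\nu_j$ are the orders along the exceptional divisors of $Y$, one for each $H$-orbit, together with the valuations from Lemma 2.3.

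## 3. Resolutions of the ten 3-dimensional quotients

### 3.1. Cox rings

**Notation 3.1.** We number the groups as in [6, Prop. 4.2]. No. 7 is $A_4$, generated by $\operatorname{diag}(-1,-1,1)$ and the cyclic permutation of the coordinates. After a linear change of $x,y$ in Nos. 1–4, the other groups are generated by
$$\rho(x,y,z)=(\zeta x,\zeta^{-1}y,\alpha z),\qquad \sigma(x,y,z)=(\varepsilon y,\varepsilon x,\beta z),$$
where $\zeta$ is a root of unity. We write $n$ for the order of $\zeta^2$.

| No. | 1 | 2 | 3 | 4 | 5 | 6 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $G$ | $S_3$ | $D_8$ | $Q_8$ | $Q_8$ | $D_{10}$ | $D_{12}$ | $BD_3$ | $BD_3$ | $BD_3$ |
| order of $\zeta$ | 3 | 4 | 4 | 4 | 5 | 6 | 6 | 6 | 6 |
| $\alpha$ | 1 | 1 | 1 | −1 | 1 | 1 | 1 | −1 | 1 |
| $\varepsilon$ | 1 | 1 | $-i$ | $-i$ | 1 | 1 | $-i$ | $-i$ | $-i$ |
| $\beta$ | −1 | −1 | 1 | 1 | −1 | −1 | 1 | $i$ | −1 |

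For No. 7 we abbreviate
$$a=(a_0,a_1,a_2)=(T_2,T_3,T_4),\quad b=(b_0,b_1,b_2)=(T_5,T_6,T_7),\quad (s,t,\lambda)=(T_8,T_9,T_{10}),$$
and define two operations on triples:
$$\begin{aligned}a^\#&:=(a_0^2-sta_1a_2,\ \ ta_2^2-a_0a_1,\ \ sa_1^2-a_0a_2),\\ a*b&:=(a_0b_0+st(a_1b_2+a_2b_1),\ \ a_0b_1+a_1b_0+ta_2b_2,\ \ a_0b_2+a_2b_0+sa_1b_1).\end{aligned}$$
Up to order and sign, the nine relations listed for $A_4$ in [6] are then the components of
$$a^\#=\lambda b,\qquad b^\#=27\,T_1^2a,\qquad a*b=(27\,T_1^2\lambda,0,0).\tag{3}$$

**Theorem 3.2** (Donten-Bury and Keicher [6, Thm. 4.5]). *For each of the ten groups there is a resolution $X\to\mathbb C^3/G$ with $\mathrm{Cl}(X)\cong\mathbb Z^m$ whose Cox ring has the relations and degree matrix $Q$ below. The generators are $T_1,\dots,T_{4+m}$, except in No. 7, where they are $T_1,\dots,T_{10}$.*

In each row of $Q=[Q',Q'']$, a semicolon separates the two blocks and trailing zeros are omitted.

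| No. | $m$ | relations | rows of $Q$ |
|---|---|---|---|
| 1 | 4 | $4T_3^3T_7-T_2^2T_6-27T_4^2T_8$ | (0,−3,−2,−3; 1), (−1,−1,0,0; 0,2), (1,0,−1,−1; 0,−2,1), (1,0,−1,−2; 0,−3,0,1) |
| 2 | 4 | $-4T_1^2T_6+T_4^2T_7-T_2^2T_8$ | (−1,−1,0,−1; 1), (−1,0,−1,0; 0,2), (−1,−1,0,−2; 0,0,2), (1,0,0,1; 0,−1,−1,1) |
| 3 | 4 | $T_1^2T_6+4T_3^2T_7-T_2^2T_8$ | (−1,−1,−1,0; 1), (−2,−1,−1,0; 0,2), (1,0,−1,0; 0,−2,2), (2,0,0,0; 0,−3,1,1) |
| 4 | 4 | $-T_1^2T_6-4T_4^2T_7+T_3^2T_8$ | (−1,0,−1,−1; 1), (−2,−1,−1,−1; 0,2), (1,0,0,−1; 0,−2,2), (2,1,0,0; 0,−3,1,1) |
| 5 | 5 | $4T_3^5T_7^3T_8+T_2^2T_6-T_4^2T_9$ | (0,−5,−2,−5; 1), (−1,−1,0,0; 0,2), (1,0,−1,−1; 0,−2,1), (2,0,−1,−2; 0,−4,0,1), (2,0,−1,−3; 0,−5,0,0,1) |
| 6 | 5 | $4T_4^3T_7^2T_9+T_1^2T_6-T_2^2T_8$ | (−3,−3,0,−2; 2), (−1,0,−1,0; 0,2), (1,1,0,0; −1,0,1), (2,1,0,1; −1,−1,0,1), (2,2,0,1; −2,0,0,0,1) |
| 7 | 3 | the nine relations (3) | (0,0,−1,−1,0,−1,−1; 1,1), (0,0,0,−1,0,0,−1; −1,2), (−1,0,0,0,−1,−1,−1; 0,0,1) |
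| 8 | 5 | $4T_3^3T_7^2T_9+T_1^2T_6-T_2^2T_8$ | (−3,−3,−2,0; 2), (2,3,2,0; −3,2), (−1,−2,−2,0; 2,−2,1), (−2,−5,−3,0; 5,−5,0,1), (−2,−4,−3,0; 4,−4,0,0,1) |
| 9 | 8 | $4T_4^3T_6^2T_9T_{10}+T_1^2T_7T_{12}-T_3^2T_8$ | (−3,0,−3,−2; 1), (−1,−1,−1,−2; 0,2), (−1,0,0,2; 0,−3,2), (3,1,0,−3; 0,5,−5,1), (2,1,0,−3; 0,4,−4,0,1), (2,0,0,−3; 0,4,−4,0,0,1), (3,1,0,−4; 0,6,−6,0,0,0,1), (4,2,0,−6; 0,9,−9,0,0,0,0,1) |
| 10 | 5 | $4T_4^3T_6^2T_9+T_1^2T_7-T_2^2T_8$ | (−3,−3,0,−2; 2), (1,1,0,0; −1,1), (2,3,−1,2; −3,0,2), (−2,−5,2,−3; 5,0,−5,1), (−2,−4,2,−3; 4,0,−4,0,1) |

### 3.2. Proof for the reducible representations

*Step 1: the resolution.* The kernel of the action of $G$ on the line $\mathbb P^1$ with coordinates $[x:y]$ is $Z=\langle\rho^n\rangle$, and $H=G/Z$ is dihedral of order $2n$. Its three non-free orbits are the zero sets of
$$F_0=xy,\qquad F_-=x^n-y^n,\qquad F_+=x^n+y^n.$$
Their stabilizers have the prime orders $n_0=n$ and $n_\pm=2$, and
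$$F_+^2-F_-^2=4F_0^n.\tag{4}$$

Blow up the $z$-axis of $\mathbb C^3$, which is fixed pointwise by $[G,G]\ne1$. In No. 9, also blow up the resulting fibre over the origin. Let $Y$ be the quotient by $Z$. It maps equivariantly to $\mathbb P^1$.

For $P\in\mathbb P^1$, choose a basis $u,v$ of the linear forms in $x,y$ with $v(P)=0$, and put $\tau=v/u$. Over $\{u\neq0\}\subseteq\mathbb P^1$, the variety $Y$ has the following charts $\mathbb C^3$, so it is smooth.

| Nos. | generator of $Z$ | coordinates |
|---|---|---|
| 1, 5 | $\mathrm{id}$ | $(\tau,u,z)$ |
| 2, 3, 4, 6, 8, 10 | $\operatorname{diag}(-1,-1,1)$ | $(\tau,u^2,z)$ |
| 9 | $-\mathrm{id}$ | $(\tau,u^2,z/u)$ and $(\tau,u/z,z^2)$ |

Non-trivial stabilizers on $Y$ occur only over the three non-free orbits. We choose one point $P$ in each.

| orbit | $(u,v)$ | generator of $H_P$ | eigenvalues on $(\tau,u,z)$ |
|---|---|---|---|
| $F_0$ | $(x,y)$ | $\rho$ | $(\zeta^{-2},\zeta,\alpha)$ |
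| $F_-$ | $(x+y,x-y)$ | $\sigma$ | $(-1,\varepsilon,\beta)$ |
| $F_+$, Nos. 1, 5 | $(x-y,x+y)$ | $\sigma$ | $(-1,-\varepsilon,\beta)$ |
| $F_+$, otherwise | $(x+\zeta y,x-\zeta y)$ | $\rho\sigma$ | $(-1,\varepsilon,\alpha\beta)$ |

Inserting the values from Notation 3.1 gives only types from Lemma 2.3. So Construction 2.4 yields a resolution $X$.

In the next table, an entry $j\colon w$ says that $\nu_j$ has weights $w$ in the chart coordinates. In the last three columns, the first vector in each cell is also the type of the action. No. 9 has one line for each of its two charts.

| No. | divisors of $Y$ | over $F_0$ | over $F_-$ | over $F_+$ |
|---|---|---|---|---|
| 1 | 5: (0,1,0) | 7: ⅓(1,1,0) | 6: ½(1,0,1) | 8: ½(1,1,1) |
| 2 | 5: (0,1,0) | 7: ½(1,1,0) | 6: ½(1,0,1) | 8: ½(1,0,1) |
| 3 | 5: (0,1,0) | 7: ½(1,1,0) | 6: ½(1,1,0) | 8: ½(1,1,0) |
| 4 | 5: (0,1,0) | 7: ½(1,1,1) | 8: ½(1,1,0) | 6: ½(1,1,1) |
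| 5 | 5: (0,1,0) | 8: ⅕(1,2,0), 7: ⅕(3,1,0) | 6: ½(1,0,1) | 9: ½(1,1,1) |
| 6 | 5: (0,1,0) | 9: ⅓(1,2,0), 7: ⅓(2,1,0) | 6: ½(1,0,1) | 8: ½(1,0,1) |
| 8 | 5: (0,1,0) | 9: ⅓(1,2,0), 7: ⅓(2,1,0) | 6: ½(1,1,0) | 8: ½(1,1,0) |
| 9 | 11: (0,1,0) | 10: ⅓(1,2,2), 6: ⅓(2,1,1) | 7: ½(1,1,1) | 8: ½(1,1,0) |
| 9 | 5: (0,1,0), 11: (0,0,1) | 9: ⅓(1,1,0) | 12: ½(1,1,1) | 8: ½(1,0,1) |
| 10 | 5: (0,1,0) | 9: ⅓(1,2,0), 6: ⅓(2,1,0) | 7: ½(1,1,1) | 8: ½(1,1,1) |

Thus each $\nu_j$ is monomial in the coordinates $(\tau,u,z)$ at its point $P$, say with weights $(\kappa_j,\delta_j,\eta_j)$. For the divisors of $Y$ we have $\kappa_j=0$ and $P$ is arbitrary. A binary form $h$ of degree $d$ is $u^d$ times a polynomial in $\tau$. Therefore
$$\nu_j(hz^k)=\kappa_j\operatorname{mult}_P(h)+\delta_jd+\eta_jk.\tag{5}$$
On a sum of such terms with distinct $(d,k)$, the valuation $\nu_j$ takes the least of their values.

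*Step 2: the generators.* We claim that $\hat z,\hat F_0,\hat F_\pm$ and the $e_j$ generate $\mathcal R(X)$. By (5), the elements
$$M_i:=F_i^{n_i}e^{-2n\delta}=\hat F_i^{\,n_i}\prod_{E_j\text{ over }F_i}e_j^{\,n_i\kappa_j},\qquad i\in\{0,-,+\},$$
are monomials in these proposed generators.

By Lemma 2.1, formula (1) and the end of Step 1, it suffices to generate the lifts of semi-invariants $hz^k$, where $h$ is a binary form. The divisor of $h$ on $\mathbb P^1$ is a sum of $H$-orbits. So $h$ is a product of forms $F_i$ and of forms $F$ of degree $2n$ whose zero set is a free orbit.

By (4), $F_+^2$ and $F_-^2$ have the same character. A non-zero combination of them that vanishes at one point of a free orbit therefore vanishes at all $2n$ points. Hence $F=c_+F_+^2+c_-F_-^2$ with $c_\pm\in\mathbb C$. Formula (5) gives $\nu(F)=2n\delta$, so $\hat F=c_+M_++c_-M_-$. Since lifting is multiplicative, the claim follows.

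*Step 3: the relation.* We have $4+m$ generators of a domain of dimension $3+m$, so the ideal of relations is principal. By (4) it contains
$$M_+-M_--4M_0.$$
This trinomial is irreducible: it is linear in the variable of the divisor over $F_+$, with coprime coefficients. Hence it generates the ideal.

*Step 4: the tabulated form.* Put $T_j=e_j$ for $j\geq5$, and let $T_1,\dots,T_4$ be the lifts of the forms below. The rows of $W$ follow from (5).

| No. | forms | rows $\nu_5,\nu_6,\dots$ of $W$ |
|---|---|---|
| 1 | $z,F_-,F_0,F_+$ | (0,3,2,3), ½(1,1,0,0), (0,1,1,1), ½(1,3,2,4) |
| 2 | $F_-,F_+,z,F_0$ | (1,1,0,1), ½(1,0,1,0), ½(1,1,0,2), ½(0,1,1,0) |
| 3 | $F_-,F_+,F_0,z$ | (1,1,1,0), ½(2,1,1,0), ½(1,1,2,0), ½(1,2,1,0) |
| 4 | $F_+,z,F_-,F_0$ | (1,0,1,1), ½(2,1,1,1), ½(1,1,1,2), ½(1,0,2,1) |
| 5 | $z,F_-,F_0,F_+$ | (0,5,2,5), ½(1,1,0,0), (0,1,1,1), (0,2,1,2), ½(1,5,2,6) |
| 6 | $F_-,F_+,z,F_0$ | ½(3,3,0,2), ½(1,0,1,0), ½(1,1,0,2), ½(0,1,1,0), (1,1,0,1) |
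| 8 | $F_-,F_+,F_0,z$ | ½(3,3,2,0), ¼(5,3,2,0), ½(1,1,2,0), ¼(3,5,2,0), (1,1,1,0) |
| 9 | $F_-,z,F_+,F_0$ | (3,0,3,2), ½(1,1,1,2), ¼(5,3,3,2), ¼(3,1,5,2), (1,0,1,1), (1,1,1,1), ½(3,1,3,2), ¼(11,1,9,6) |
| 10 | $F_-,F_+,z,F_0$ | ½(3,3,0,2), ½(1,1,0,2), ¼(5,3,2,2), ¼(3,5,2,2), (1,1,0,1) |

With these names, $M_0,M_-,M_+$ are the three monomials of the relation in Theorem 3.2. They involve disjoint sets of variables, so rescaling $T_1,\dots,T_4$ gives the stated coefficients.

Each $Q''$ is triangular. Its determinant is $2$ in Nos. 1 and 5 and $4$ otherwise, which equals $|G/[G,G]|$. Substitution gives $Q'+Q''W=0$. For example, the last row in No. 1 reads
$$(1,0,-1,-2)-\tfrac32(1,1,0,0)+\tfrac12(1,3,2,4)=0.$$
Remark 2.2 completes the proof in these nine cases. ∎

### 3.3. Proof for the tetrahedral group

*Step 1: the resolution.* Let $Z=[G,G]$ be the diagonal subgroup of $G=A_4$, and put $w=xyz$. The $Z$-invariant polynomials form the ring $\mathbb C[x^2,y^2,z^2,w]$, which contains all semi-invariant polynomials. Let $Y$ be the blow-up of $\mathbb C^3/Z$ in the ideal $\langle w,y^2z^2,z^2x^2,x^2y^2\rangle$. This ideal is supported on the images of the coordinate axes.

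The chart $U$ of $w$ is $\mathbb C^3$ with coordinates
$$p=\frac{yz}x,\quad q=\frac{zx}y,\quad r=\frac{xy}z,\qquad\text{since}\qquad (x^2,y^2,z^2,w)=(qr,rp,pq,pqr).$$
The chart of $x^2y^2$ is $\mathbb C^3$ with coordinates $x^2,y^2,1/r$, and the other two are its images under $H\cong\mathbb Z/3\mathbb Z$.

In the chart of $x^2y^2$, the other three generators of the ideal have the ratios $1/r$, $y^2/r^2$, $x^2/r^2$ to $x^2y^2$. So a point outside $U$ lies in only one chart, and $H$ acts freely outside $U$.

Let $\omega$ be a primitive cube root of unity and write
$$[c_0,c_1,c_2]:=(c_0+\omega^kc_1+\omega^{2k}c_2)_{k=0,1,2}.$$
In the coordinates $\ell=(\ell_0,\ell_1,\ell_2):=[p,q,r]$, the action of $H$ on $U$ has type $\frac13(0,1,2)$. Construction 2.4 yields a resolution $X$ with three exceptional divisors:

- $\nu_8$ and $\nu_9$ are monomial in $\ell$, with weights $\frac13(0,2,1)$ and $\frac13(0,1,2)$.
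- $\nu_{10}$ comes from the divisors $p=0$, $q=0$, $r=0$ of $Y$. On a semi-invariant it is the common order along these three divisors.

*Step 2: the relations.* Put
$$A:=[x^2,y^2,z^2],\qquad B:=3[y^2z^2,z^2x^2,x^2y^2]=3w\ell.$$
For $s=t=1$, expanding gives
$$[c_0,c_1,c_2]^\#=3[c_1c_2,c_2c_0,c_0c_1],\qquad [c_0,c_1,c_2]*[d_0,d_1,d_2]=3[c_0d_0,c_1d_1,c_2d_2].$$
Hence, still for $s=t=1$, we have $\ell^\#=3A$ and
$$A^\#=B,\qquad B^\#=27w^2A,\qquad A*B=(27w^2,0,0).\tag{6}$$

From $w=pqr$, $3A=\ell^\#$ and $B=3w\ell$ we read off the values of $\nu_8,\nu_9,\nu_{10}$ on $(w,A_0,A_1,A_2,B_0,B_1,B_2)$:
$$\tfrac13(0,0,2,1,0,2,1),\qquad \tfrac13(0,0,1,2,0,1,2),\qquad (1,0,0,0,1,1,1).$$
These rows and the matrix $Q$ of No. 7 satisfy (2), with $\det Q''=3$.

Let $R$ be $\mathbb C[T_1,\dots,T_{10}]$ modulo (3). The relations (3) are $Q$-homogeneous, so they may be checked after setting all $e_j=1$, where they become (6). Thus there is a graded homomorphism
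$$\varphi\colon R\to\mathcal R(X),\qquad (T_1,a_k,b_k,s,t,\lambda)\mapsto(\hat w,\hat A_k,\hat B_k,e_8,e_9,e_{10}).$$
By Remark 2.2 it remains to show that $\varphi$ is bijective. We denote the variables and their images by the same letters.

*Step 3: two inclusions.* We show that
$$\mathcal R(X)\subseteq\varphi(R)[(st)^{-1}]\qquad\text{and}\qquad \mathcal R(X)\subseteq L:=\mathbb C[s,t,b_0,b_1,b_2,T_1^{\pm1}].\tag{7}$$

For the first inclusion, let $f$ be a semi-invariant polynomial and $x^iy^jz^k$ one of its monomials. The three exponents have equal parity. Suppose $i\geq j\geq k$; the other orders are symmetric. Then
$$x^iy^jz^k=w^k\,(x^2y^2)^{(j-k)/2}\,(x^2)^{(i-j)/2}.$$
The number of factors $w$ and $x^2y^2$ here is the order of the monomial in $p$, which is at least $\nu_{10}(f)$. Therefore $f$ is a linear combination of monomials $f_i$ in $w,A,B$ with $\nu_{10}(f_i)\geq\nu_{10}(f)$. Projecting to the $\chi_f$-eigenspace, we may assume that all $f_i$ have character $\chi_f$. In (1), only $s$ and $t$ can now have negative exponents, as required.

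For the second inclusion, note that $\hat\ell_k=b_k/(3T_1)\in L$. Expand a semi-invariant $h\in\mathbb C[p,q,r]$ in monomials in $\ell$. Since $\nu_8,\nu_9$ are monomial in $\ell$ and $\nu_{10}(\ell_k)=0$, formula (1) gives $\lambda^{\nu_{10}(h)}\hat h\in L$. Taking $h=w$ shows $\lambda\in L$. Taking $h=f/w^{\nu_{10}(f)}$ shows $\hat f\in L$.

As $\mathcal R(X)$ has transcendence degree six, the elements $s,t,b_0,b_1,b_2,T_1$ of $L$ are algebraically independent. By (3), the map $R\to L$ is given by
$$a=\frac{b^\#}{27T_1^2},\qquad \lambda=\frac{a_0^2-sta_1a_2}{b_0}.\tag{8}$$

*Step 4: dividing by $s$ and $t$.*

**Lemma 3.3.** *The maps $R/sR\to L/sL$ and $R/tR\to L/tL$ are injective.*

*Proof.* Exchanging $s$ with $t$, $a_1$ with $a_2$ and $b_1$ with $b_2$ preserves (3) and (8). So it suffices to treat $s$.

Both (3) and (8) are homogeneous for the auxiliary $\mathbb Z^2$-grading in which $s,t$ have degree zero, $T_1$ has degree $(0,1)$, and
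$$T_1^2,\quad b_k,\quad a_k,\quad \lambda\qquad\text{have degrees}\qquad(0,2),\quad(1,0),\quad(2,-2),\quad(3,-4).$$
The products of non-neighbours in this list are $\lambda b_k$, $T_1^2a_k$ and $T_1^2\lambda$. The relations (3) express each of them without $T_1$ and $\lambda$. So $R$ is spanned over $\mathbb C[s,t]$ by monomials in two neighbouring kinds of factors, multiplied by $1$ or $T_1$.

The four degrees lie, in this order, on a line that misses the origin. Hence the degree of such a spanning monomial determines its exponents of $T_1$ and $\lambda$. Every homogeneous element of $R/sR$ can therefore be written as
$$T_1^i\lambda^jf\qquad\text{with}\qquad f\in\mathbb C[t,a,b].$$

Suppose that this element maps to zero in the domain $L/sL=\mathbb C[t,b,T_1^{\pm1}]$. There we have $a_0=b_0^2/(27T_1^2)$ and $\lambda=a_0^2/b_0\neq0$. So $f$ maps to zero, and the images of $t,a_0,b_0,b_1,b_2$ are algebraically independent.

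Modulo $s$, the last two relations in (3) are
$$g_1=a_1b_0+a_0b_1+ta_2b_2,\qquad g_2=a_2b_0+a_0b_2.$$
After multiplying $f$ by a power $b_0^k$, we can use them to eliminate $a_1$ and then $a_2$. The resulting polynomial in $t,a_0,b$ maps to zero, so it is zero. Thus $b_0^kf\in\langle g_1,g_2\rangle$ in the polynomial ring $\mathbb C[t,a,b]$.

The factor $b_0$ can be cancelled, because modulo $b_0$ the polynomials $g_1,g_2$ become $a_0b_1+ta_2b_2$ and $a_0b_2$, which are coprime. Indeed, if $b_0h=h_1g_1+h_2g_2$, coprimality gives a polynomial $c$ such that $b_0$ divides both $h_1-cg_2$ and $h_2+cg_1$. It follows that $h\in\langle g_1,g_2\rangle$. Hence $f\in\langle g_1,g_2\rangle$, and $f$ vanishes in $R/sR$. ∎

We can now finish the proof. If $h\in L$ and $sh\in\varphi(R)$, then Lemma 3.3 gives $sh\in s\varphi(R)$, so $h\in\varphi(R)$. The same holds for $t$. By (7), $\varphi$ is surjective.

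Likewise, an element of $\ker\varphi$ has the form $sh$ with $h\in R$, and then $h\in\ker\varphi$. So $\ker\varphi\subseteq\bigcap_ks^kR$. The relations (3) are homogeneous when $a_0,b_0,\lambda$ have weight two and the other variables have weight one. Thus $R$ is positively graded and the intersection is zero. Hence $\varphi$ is an isomorphism, and Theorem 3.2 is proved. ∎

**Remark 3.4.** The shape of (3) is classical. For $s=t=1$, with $27T_1^2$ regarded as one coordinate, these are the equations of the Segre variety $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$, viewed as the twisted cubic over the Jordan algebra $\mathbb C^3$; compare [14]. The notation $a^\#$ is taken from that setting.
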